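\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\newtheorem{Exa}[Theo]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}

\def\ZZ{\mathbb Z}
\def\FF{\mathbb F}
\def\RR{\mathbb R}
\def\CC{\mathcal C}
\def\eps{\varepsilon}
\def\hdp{\operatorname{Hdep}}
\def\dep{\operatorname{depth}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title[Betti numbers over weighted polynomial rings]{Betti numbers and Hilbert depth of graded modules over weighted polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a standard graded polynomial ring, the Betti tables in a bounded range of degrees span a polyhedral cone. We prove that this finiteness, on which Boij--S\"oderberg theory rests, fails for a large class of positive $\ZZ$--gradings, over every field. If the degrees of the variables have at least two maximal elements under divisibility, and one of these is repeated, then neither the cone nor its closure is semialgebraic. The degrees $2,2,3$ are an example. We also show that Hilbert depth cannot be computed from decompositions of the Hilbert series, even with only four variables of two different degrees.
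\end{abstract}

\maketitle

\section{Introduction and Review}

Our aim is to decide whether the finite numerical descriptions of graded modules, known for the standard grading and partly for two variables, persist over weighted polynomial rings.

Let $\FF$ be a field and let $R$ be a polynomial ring over $\FF$ in $n$ variables of positive integral degrees $d_1,\dots,d_n$. All modules are graded and finitely generated. The \emph{Hilbert depth} $\hdp(M)$ is the largest depth of a module with the same Hilbert series $H_M$ as $M$. Moyano-Fern\'andez and Uliczka \cite{mu} proved that there is always a decomposition
\begin{equation}\label{dec}
H_M(t)=\sum_{I\subseteq\{1,\dots,n\}}\frac{Q_I(t)}{\prod_{i\in I}(1-t^{d_i})}
\end{equation}
in which the Laurent polynomials $Q_I$ have nonnegative integral coefficients. Let $\nu(M)$ be the largest $r$ for which one can arrange $Q_I=0$ whenever $|I|<r$. Then $\nu(M)\le\hdp(M)$. Equality holds for the standard grading \cite{ju}, and whenever $\hdp(M)\le1$ \cite[Cor.~2.5]{mu}; the general case was left open in \cite{mu}. The main theorem of that paper characterises positive Hilbert depth in two variables by finitely many linear inequalities and their translates. It extends to any number of variables having two different degrees \cite[Sect.~3.5]{mu}, and a bigraded version is given in \cite{kmu}.

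Both the Hilbert series and the depth are determined by the \emph{Betti table} $B(M)$, whose entries are $B_{i,j}(M)=\dim_\FF\Tor_i^R(M,\FF)_j$. Call $M$ \emph{$\Delta$--bounded} if $B_{i,j}(M)=0$ unless $0\le j\le\Delta$, and let
\[ \CC_\Delta\subseteq\RR^{(n+1)(\Delta+1)} \]
be the convex cone spanned by the Betti tables of the $\Delta$--bounded modules. For the standard grading $\CC_\Delta$ is polyhedral, by the theorems of Boij and S\"oderberg \cite{bs1,bs2} and of Eisenbud and Schreyer \cite{es}. Erman \cite[Thm.~1.3]{er} deduced that the semigroup of these tables is finitely generated. In projective dimension two, every lattice point of the cone is a Betti table \cite[Cor.~1.4]{ll}.

Much less is known for other gradings. Boij and Fl\o ystad \cite{bf} describe the cone of those bigraded tables in two variables that become pure under the total degree. Brinkmann and Merz \cite{bm} treat Hilbert functions for the degrees $1$ and $d$. Eisenbud and Erman \cite{ee} extend the Eisenbud--Schreyer functionals to toric varieties. We know of no published answer to the basic question whether $\CC_\Delta$ stays polyhedral for positive $\ZZ$--gradings.

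Our main result, Theorem \ref{main}, says that it does not. Suppose that the degrees have at least two maximal elements under divisibility, and that one of these belongs to more than one variable. Then, for all large $\Delta$, \emph{neither $\CC_\Delta$ nor its closure can be described by finitely many polynomial equations and inequalities}. This applies in particular to every ring in at least three variables with exactly two degrees, neither of which divides the other. The proof exhibits an infinite family of sharp linear inequalities.

Section 2 collects two tools. It also answers the question left open in \cite{mu}, within the rings with two degrees considered there: Theorem \ref{hd} gives a module in four variables with $\nu=1$ and $\hdp=2$. The module comes from the counterexample of Duval, Goeckner, Klivans and Martin \cite{dgkm} to Stanley's conjecture for the fine multigrading. What is new here is that the obstruction survives when only two degrees are left. Section 3 is devoted to the main result.

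\section{Preliminary results}

\subsection{Linear forms on Betti tables}

Put $\sigma=d_1+\dots+d_n$ and $B_M(z,t)=\sum B_{i,j}(M)z^it^j$. Computing $\Tor$ with the Koszul complex gives the following standard facts.

\begin{enumerate}
\item[(K1)] The number $h_j=\dim_\FF M_j$ is the coefficient of $t^j$ in the series $B_M(-1,t)/\prod_i(1-t^{d_i})$. We regard $h_j$ as a linear form on tables.
\item[(K2)] The socle of $M$ has dimension $B_{n,j+\sigma}(M)$ in degree $j$. A module concentrated in degrees $0,\dots,\Delta-\sigma$ is $\Delta$--bounded.
\item[(K3)] If some variables $W$ annihilate $M$, then $B_M(z,t)$ is the product of $\prod_W(1+zt^{\deg W})$ and the corresponding polynomial over the remaining variables.
\item[(K4)] Let $M'$ be a submodule or a quotient of $M$, and suppose that $\sum_{j\le\Delta}(\dim_\FF M_j-\dim_\FF M'_j)=e$. Then $|B_{i,j}(M)-B_{i,j}(M')|\le2^{n+1}e$ for all $j\le\Delta$.
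\end{enumerate}

\subsection{A growth estimate}

Let $S=\FF[X_1,\dots,X_p]$ be standard graded. Put $s_v=\dim_\FF S_v$, so that $s_{v+1}/s_v=(v+p)/(v+1)$, and write $x_+=\max(x,0)$. The next lemma is a form of a well--known bound, compare \cite{bsm}.

\begin{Lem}\label{growth}
Let the graded $S$--module $E$ have $g_i$ minimal generators of degree $i$, and let $g_{u+1}=0$. Then, for every real $\mu$,
\[ \dim E_{u+1}-\mu\dim E_u\le\sum_{i\le u}g_i\,(s_{u-i+1}-\mu s_{u-i})_+ . \]
\end{Lem}

\begin{proof}
Replace the relations of $E$ by their initial submodule. This keeps the Hilbert function and turns $E$ into a direct sum of modules $(S/I)(-i)$ with $I$ a monomial ideal. So it suffices to treat one summand with $v=u-i\ge0$.

Count the pairs $(m,X_l)$ where $m\notin I$ is a monomial of degree $v+1$, giving each pair the exponent of $X_l$ in $m$ as its weight. The total weight is $(v+1)\dim(S/I)_{v+1}$. Passing from $m$ to $m/X_l$ shows that it is at most $(v+p)\dim(S/I)_v$. Hence
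\[ \dim(S/I)_{v+1}-\mu\dim(S/I)_v\le\Big(\frac{s_{v+1}}{s_v}-\mu\Big)\dim(S/I)_v\le(s_{v+1}-\mu s_v)_+ . \qedhere\]
\end{proof}

\subsection{The case $\hdp(M)=2$}

\begin{Theo}\label{hd}
Let $R=\FF[X_1,\dots,X_p,Y_1,\dots,Y_q]$ with $\deg X_i=\alpha$ and $\deg Y_i=\beta$.

a) If one of $\alpha,\beta$ divides the other, or if $\min(p,q)\le1$, then $\nu(M)=\hdp(M)$ for all $M$.

b) If $p,q\ge2$ and $\min(\alpha,\beta)\ge3\gcd(\alpha,\beta)$, then some module $M$ has $\nu(M)=1$ and $\hdp(M)=2$.
\end{Theo}

\begin{proof}
a) We may assume that $\FF$ is infinite. We show $\nu(M)\ge r:=\dep M$ by induction on $r$; the case $r\le1$ is \cite[Prop.~2.4]{mu}. Let $r\ge2$. If $q\le1$, then no associated prime of $M$ contains all the $X_i$, so a general linear combination $z$ of them is $M$--regular. If $\alpha\mid\beta$ and $q\ge1$, then a general form $z$ of degree $\beta$ is $M$--regular. The other cases are symmetric. In each case $z$ becomes a variable after a change of coordinates. Apply the induction hypothesis to $M/zM$ over $R/(z)$ and divide by $1-t^{\deg z}$.

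b) We use only $X_1,X_2,Y_1,Y_2$; the other variables act as zero. Let
\begin{align*}
\bar R&=\FF[X_1,X_2,Y_1,Y_2]/(X_2Y_2,\ X_2Y_1^2,\ Y_2X_1^2),\\
M&=(X_1^2,\ X_1Y_1,\ Y_1^2,\ X_1X_2,\ Y_1Y_2)\bar R .
\end{align*}
The relations of $\bar R$ are the maximal minors of $\left(\begin{smallmatrix}X_2&X_1^2&0\\0&Y_1^2&Y_2\end{smallmatrix}\right)$, so $\bar R$ is Cohen--Macaulay of dimension $2$. The quotient $\bar R/M$ has the basis $X_2^m$, $X_2^mY_1$, $Y_2^{m+1}$, $Y_2^mX_1$ with $m\ge0$, and hence has no socle. Therefore $\dep M=\dim M=\hdp(M)=2$. Put $x=t^\alpha$ and $y=t^\beta$. Counting monomials gives
\begin{align}
H_M&=\frac{x^2(1+y)}{(1-x)^2}+\frac{x^2+xy+y^2-x^2y-xy^2}{(1-x)(1-y)}+\frac{y^2(1+x)}{(1-y)^2}\notag\\
&=\frac{x^2+xy}{(1-x)^2}+\frac{x^2-xy+y^2}{(1-x)(1-y)}+\frac{xy+y^2}{(1-y)^2}.\label{HM}
\end{align}
We have $\nu(M)\ge1$ by \cite[Prop.~2.4]{mu}. Suppose that $\nu(M)=2$. After dividing all degrees by their greatest common divisor, we may assume that $3\le\alpha<\beta$ are coprime. Put $\delta=\beta-\alpha$. The numbers $0,\delta,2\delta$ are distinct modulo $\alpha$ and modulo $\beta$. By assumption
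\[ t^{-2\alpha}H_M=\frac{Q_1}{(1-t^\alpha)^2}+\frac{Q_2}{(1-t^\alpha)(1-t^\beta)}+\frac{Q_3}{(1-t^\beta)^2} \]
with polynomials $Q_i$ having nonnegative integral coefficients. By \eqref{HM}, the same identity holds with the numerators $P_1=1+t^\delta$, $P_2=1-t^\delta+t^{2\delta}$ and $P_3=t^\delta+t^{2\delta}$.

Compare the double poles at the nontrivial $\alpha$th roots of unity. This gives $Q_1\equiv P_1+k(1+t+\dots+t^{\alpha-1})$ modulo $t^\alpha-1$ for an integer $k$, and $k\ge0$ because $P_1$ misses a residue class. In the same way $Q_3$ and $\beta$ give an integer $k'\ge0$. The pole at $1$ yields $Q_2(1)=1-k\beta-k'\alpha$. Thus $k=k'=0$, the polynomial $Q_2$ is a power of $t$, and
\[ Q_1=t^{u\alpha}+t^{\delta+u'\alpha},\qquad Q_3=t^{\delta+v\beta}+t^{2\delta+v'\beta} \]
for integers $u\ge0$, $u'$, $v$, $v'$. With $U=(P_1-Q_1)/(1-t^\alpha)$ and $V=(P_3-Q_3)/(1-t^\beta)$ we have
\[ Q_2=P_2+U(1-t^\beta)+V(1-t^\alpha). \]
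Modulo $t^\alpha-1$ the right hand side is $(1+u)+(u'-u-1)t^\delta+(1-u')t^{2\delta}$. Hence $u=0$, $u'=1$ and $U=t^\delta$, so that
\[ Q_2=1+t^{2\delta}-t^{\delta+\beta}+V(1-t^\alpha). \]
Modulo $t^\beta-1$ this is $(1-v)+(v-v'-1)t^\delta+(1+v')t^{2\delta}$. Hence $v\in\{0,1\}$ and $v'\in\{-1,0\}$, and $V=vt^\delta+v't^{2\delta-\beta}$ has degree at most $\delta$. But then $t^{\delta+\beta}$ has coefficient $-1$ in $Q_2$, a contradiction.
\end{proof}

\begin{Rem}
The module $M$ is a depolarisation of the module of the relative complex $Q'$ in \cite[Rem.~3.6]{dgkm}: identify the variables of the vertices $1$ and $8$, and those of $4$ and $5$.
\end{Rem}

\section{The case of a repeated maximal degree}

From now on we make the following assumption.
\begin{itemize}
\item[(H)] The set $\{d_1,\dots,d_n\}$ has at least two maximal elements under divisibility, and at least one of them is the degree of two or more variables.
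\end{itemize}
The smallest case already shows the mechanism.

\begin{Exa}\label{ex}
Let $\deg X_1=\deg X_2=2$ and $\deg Y=3$. Grade $N=\FF[X_1,X_2]/(X_1,X_2)^{3e}$ by the ordinary degree modulo $3$. Put $M_j=N_{2j\bmod3}$ for $j\in\{0,2,3,4,5,6,8\}$, and $M_j=0$ otherwise. Between nonzero components, let $X_i$ act as on $N$ and let $Y$ act as the identity. This module is $15$--bounded for every $e$, and
\[ (h_0,\ h_2,\ B_{1,9})=\Big(\frac{e(3e-1)}2,\ \frac{e(3e+1)}2,\ 1\Big). \]
These points lie on a parabola. We shall see that they are all vertices of a planar section of a projection of a face of $\CC_{15}$.
\end{Exa}

In this example $Y^2$ identifies the two ends of the $\FF[X_1,X_2]$--module $M_0\oplus M_2\oplus\dots\oplus M_8$, and this fact can be read off from the Betti table. Copies of that module can therefore be glued end to end. Growth estimates in arbitrarily high degrees then turn into inequalities in bounded degrees. The construction was suggested by the quadratic bounds for dimension vectors in Nakajima's theory of quiver varieties \cite{na}, but we use nothing from that theory.

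\subsection{Band modules}

Let $\alpha$ be the smallest of the repeated maximal degrees, and let $\beta$ be the largest degree that does not divide $\alpha$. Then $\beta$ is maximal under divisibility and is not a multiple of $\alpha$. Hence
\[ a\beta=b\alpha\qquad\text{with coprime integers } a,b\ge2 . \]
Denote the variables of degree $\alpha$ by $X_1,\dots,X_p$, those of degree $\beta$ by $Y_1,\dots,Y_q$, and any other variable by $W$. We have $p\ge2$. By the choice of $\alpha$,
\begin{equation}\label{q2}
q\ge2\quad\Longrightarrow\quad\alpha<\beta\ \text{ and }\ b\ge3 .
\end{equation}
Give $S=\FF[X_1,\dots,X_p]$ and $T=\FF[Y_1,\dots,Y_q]$ their standard gradings, and put
\[ \ell=\dim_\FF T_{a-1},\qquad\lambda=q/\ell,\qquad
(w,k)=\begin{cases}(1,b)&\text{if }b\ge3,\\(2,4)&\text{if }b=2.\end{cases} \]
Note that $b=2$ implies $q=\ell=\lambda=1$. For a graded $S$--module $P$ we write $P_{[i,j]}=P_{\ge i}/P_{>j}$, and $XP_i$ stands for $S_1P_i$.

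\begin{Defi}
A \emph{band module} is an $R$--module that is generated in degree $0$ and vanishes in all degrees outside
\[ \Sigma=\{i\alpha: 0\le i\le b+w\}\cup\{j\beta+i\alpha: 0<j<a,\ 0\le i\le w\}. \]
\end{Defi}

No variable $W$ has its degree in $\Sigma$. Indeed, $\deg W$ is not a multiple of $\alpha$, because $\alpha$ is maximal. If $\deg W=j\beta+i\alpha$ with $j>0$, then $\deg W>\beta$, so $\deg W$ divides $\alpha$. This forces $i=0$ and $\beta\mid\alpha$, which is false. Consequently, \emph{every $W$ annihilates every band module}.

With a band module $M$ we associate graded $S$--modules $A$ and $V^0,\dots,V^a$ by
\[ A_i=M_{i\alpha}\quad(0\le i\le b+w),\qquad V^j_i=M_{j\beta+i\alpha}\quad(0\le i\le w). \]
Then
\begin{equation}\label{ends}
V^0=A_{[0,w]},\qquad V^a=A_{[b,b+w]}(b).
\end{equation}
The $Y_l$ kill $A_{>w}$ and induce commuting $S$--linear maps $V^j\to V^{j+1}$ for $0\le j<a$.

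Conversely, take $S$--modules $A$ and $V^j$ in these degrees, isomorphisms as in \eqref{ends}, and such commuting maps. These data define an $R$--module supported on $\Sigma$. The only point to check is that the $Y_l$ also commute on $V^{a-1}$. If $q\ge2$, then $w<b$ by \eqref{q2}, so they kill $V^a$ and there is nothing to prove.

A monomial in the $X_l$ and $Y_l$ of degree $i\alpha<b\alpha$ contains no $Y_l$, while one of degree $\beta+i\alpha$ contains some $Y_l$. Hence every band module satisfies
\begin{equation}\label{gen}
A_i=XA_{i-1}\quad(0<i<b),\qquad V^1=T_1V^0 .
\end{equation}

\subsection{Arithmetical conditions on Betti tables}

Fix $\Delta\ge(b+w)\alpha+\sigma$. By (K2), band modules are $\Delta$--bounded. For a table $B$, let $c=c(B)$ be the coefficient of $z^qt^{k\alpha+q\beta}$ in
\[ \Big(\sum_{i,j}B_{i,j}z^it^j\Big)\Big/\prod_W(1+zt^{\deg W}). \]
This is a linear form in $B$. Further, let $\eps=\eps(B)$ be the sum of the absolute values of the following linear forms:
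\begin{enumerate}
\item $B_{0,j}$ for $0<j\le\Delta$;
\item $h_j$ for $0\le j\le\Delta$ with $j\notin\Sigma$;
\item $B_{n,\,j\beta+i\alpha+\sigma}$ for $0<j<a$ and $0\le i\le w$;
\item $h_{\beta+i\alpha}-qh_{i\alpha}$ and $h_{\beta+i\alpha}-\ell h_{a\beta+i\alpha}$ for $0\le i\le w$.
\end{enumerate}
Thus $\eps=0$ defines a linear subspace. The ratios
\[ \rho_j=\frac{s_{jb+1}}{s_{jb}}=\frac{jb+p}{jb+1} \]
decrease strictly from $\rho_0=p$ to the limit $1$, because $p\ge2$. So for $\mu>1$ the sum
\[ \kappa(\mu)=\sum_{j\ge0}\lambda^{-j-1}\,(s_{jb+1}-\mu s_{jb})_+ \]
is finite. The function $\kappa$ is piecewise linear, and its slope changes at every $\rho_j$.

We can now state the main result.

\begin{Theo}\label{main}
Let $\FF$ be any field, assume {\rm(H)}, and let $\Delta\ge(b+w)\alpha+\sigma$.

a) Every table in the closure $\overline{\CC}_\Delta$ with $\eps=0$ satisfies
\[ h_\alpha-\mu h_0\le\kappa(\mu)\,c\qquad\text{for all }\mu>1. \tag{$\star$} \]

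b) For each $\mu$ with $1<\mu<p$, equality holds in $(\star)$ for some $\Delta$--bounded module of finite length with $\eps=0$ and $c>0$.

c) Neither $\CC_\Delta$ nor $\overline{\CC}_\Delta$ is semialgebraic. The same is true for the subcone spanned by the modules of finite length, and for its closure.
\end{Theo}

We begin with the meaning of $c$ and with the modules needed for b).

\begin{Lem}\label{cform}
A band module satisfies $\dim A_k/XA_{k-1}\le c$.
\end{Lem}

\begin{proof}
By (K3), $c$ is the dimension of the Koszul homology $H_q(X,Y;M)$ in degree $k\alpha+q\beta$. Let $\omega$ be the exterior product of the $q$ Koszul generators that belong to the $Y_l$. Since $k>w$, all elements of $\omega\otimes A_k$ are cycles. The $\omega$--component of a boundary in this degree lies in $\omega\otimes XA_{k-1}$. So the homology maps onto $A_k/XA_{k-1}$.
\end{proof}

\begin{Prop}\label{sharp}
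For each $e\ge1$ there is a band module with $\eps=0$, $c>0$ and
\[ h_0=c\sum_{j=0}^{e-1}\lambda^{-j-1}s_{jb},\qquad h_\alpha=c\sum_{j=0}^{e-1}\lambda^{-j-1}s_{jb+1}. \]
\end{Prop}

\begin{proof}
Over any field, every strictly increasing sequence of $q+1$ integers is the degree sequence of the pure resolution of some $T$--module of finite length \cite[Thms.~0.1 and 5.1]{es}. Let $G$ be such a module for the sequence $(0,2,3,\dots,q,a+q)$. For $q=1$ we mean $G=T/(Y_1^{a+1})$.

The module $G$ is generated in degree $0$, has no linear relations, and has its socle in degree $a$. Its Matlis dual has the dual resolution, so the relations of the dual lie at least $a$ degrees above its generators. Thus
\[ T_1\otimes G_0\cong G_1\cong\Hom_\FF(T_{a-1},G_a), \]
and in particular $\dim G_a=\lambda\dim G_0$.

Choose $u>0$ such that $u_j=u\lambda^{-j}$ is an integer for $-2\le j\le e$. With $\mathfrak n=(X_1,\dots,X_p)$, put
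\[ P=\bigoplus_{j=-2}^{e-1}\big((S/\mathfrak n^{eb})(jb)\big)^{u_j},\qquad U=P_{[0,w]}, \]
\[ A=P_{[0,b+w]}\otimes G_0,\qquad V^j=U\otimes G_j . \]
The module $(S/\mathfrak n^{eb})(jb)$ vanishes in degrees $0,\dots,w$ for $j=-2$ and for $j=e$. Since $u_{j-1}=\lambda u_j$, shifting the summation index gives $A_{[b,b+w]}(b)\cong U\otimes G_a$. So we have isomorphisms as in \eqref{ends}. Letting the $Y_l$ act through $G$, we obtain an $R$--module $M$ supported on $\Sigma$.

We have $A_i=XA_{i-1}$ for $0<i<b$, and $V^j=T_jV^0$. Hence $M$ is generated in degree $0$, and it is a band module. The properties of $G$ show that $\eps=0$. They also show that $0:_M(Y_1,\dots,Y_q)=A_{>w}$. Moreover,
\[ h_0=\dim G_0\sum_{j=0}^{e-1}u_js_{jb},\qquad h_\alpha=\dim G_0\sum_{j=0}^{e-1}u_js_{jb+1}, \]
and $\dim A_k/XA_{k-1}=u_{-k/b}\dim G_0=\lambda u\dim G_0$; recall that $\lambda=1$ if $k=2b$. By Lemma \ref{cform}, it only remains to prove $c\le\dim A_k/XA_{k-1}$.

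Put $D=k\alpha+q\beta$. The spectral sequence of the Koszul double complex gives
\[ c\le\sum_{i=0}^q\dim H_i\big(X;H_{q-i}(Y;M)\big)_D . \]
As $k-1>w$, the term with $i=0$ is $\dim A_k/XA_{k-1}$. We show that the terms with $i\ge1$ vanish.

If $q=1$, then $H_0(Y;M)$ is a quotient of $A$. So its Koszul homology with respect to $X$ lives in degrees divisible by $\alpha$, and $D$ is not such a degree.

If $q\ge2$, then $\alpha<\beta$, $k=b\ge3$ and $w=1$. As a $T$--module, $M$ is the direct sum of $U\otimes G$ and the trivial modules $A_2,\dots,A_{b-1}$. For $l<q$, the module $H_l(Y;M)$ therefore lives in degrees at most
\[ \max\{(l+1)\beta+\alpha,\ l\beta+(b-1)\alpha\}. \]
Taking $l=q-i$ and adding $i\alpha$ gives at most $q\beta+(b-1)\alpha$, which is less than $D$.
\end{proof}

\subsection{Glueing copies of a band module}

To reach the closure of the cone, we prove $(\star)$ for all modules, with an error term. We write $O(\eps)$ for a quantity whose absolute value is at most $C\eps$. Here the constant $C$ may depend on the degrees, on $\Delta$ and on $\mu$, but not on the module.

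\begin{Lem}\label{theta}
For every band module there is a homomorphism of graded $S$--modules
\[ \theta:(V^0)^q\longrightarrow(V^a)^\ell \]
whose kernel and cokernel have dimension $O(\eps)$. Moreover,
\[ \dim A_b/XA_{b-1}\le c+O(\eps). \]
\end{Lem}

\begin{proof}
Let $\theta$ be the composite of the multiplication maps
\[ T_1\otimes V^0\longrightarrow V^1\longrightarrow\Hom_\FF(T_{a-1},V^a). \]
The dimensions of these three modules differ by at most $\eps$, and the first map is onto by \eqref{gen}. So it suffices to bound the kernel of the second map. This kernel lies in
\[ N=\bigoplus_{0<j<a}\{v\in V^j: T_{a-j}v=0\}, \]
which is an $R$--submodule of $M$. By (K2) and item (3) in the definition of $\eps$, the socle of $N$ has dimension at most $\eps$. So the Matlis dual of $N$ has at most $\eps$ generators. It lives in a range of at most $\Delta+1$ degrees, whence $\dim N=O(\eps)$.

For $b\ge3$, the last assertion is Lemma \ref{cform}. For $b=2$ we have $q=\ell=1$, and $\theta$ maps $A_{[0,2]}$ to $A_{[2,4]}(2)$. Hence the dimensions of $A_2/XA_1$ and $A_4/XA_3$ differ by $O(\eps)$, and Lemma \ref{cform} applies again.
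\end{proof}

The following estimate is the central step.

\begin{Prop}\label{glue}
Let $\mu>1$. Every band module satisfies
\[ h_\alpha-\mu h_0\le\kappa(\mu)\,c+O(\eps). \]
\end{Prop}

\begin{proof}
Choose $J\ge1$ with $\rho_J\le\mu$, and put $m_j=q^j\ell^{J-j}$ for $0\le j\le J$. For $j<J$, the numbers $m_j/\ell$ and $m_{j+1}/q$ are the same integer.

Let $\theta_0:A_0^q\to A_b^\ell$ and $\theta_1:A_1^q\to A_{b+1}^\ell$ be the first two components of $\theta$. They satisfy $\theta_1X_l=X_l\theta_0$. By Lemma \ref{theta}, there is a linear map $\tau:A_b^\ell\to A_0^q$ such that $1-\theta_0\tau$ has rank $O(\eps)$ and the cokernel of $\tau$ has dimension $O(\eps)$.

Define a graded vector space $E$ in degrees $0,\dots,Jb+1$ by
\[ E_{jb+i}=A_i^{m_j}\qquad(0\le i<b). \]
Let $X_l$ act on $E_{jb+i}$ as it does on $A$ if $i<b-1$, and as zero in the top degree. On $E_{jb+b-1}$ let it act by
\[ A_{b-1}^{m_j}\xrightarrow{\ X_l\ }A_b^{m_j}\xrightarrow{\ \tau\oplus\dots\oplus\tau\ }A_0^{m_{j+1}} . \]

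These operators commute on $E_{jb+i}$ for $i\le b-2$. On $E_{jb+b-1}$, the commutator of $X_l$ and $X_{l'}$ is a direct sum of copies of $X_l\tau X_{l'}-X_{l'}\tau X_l$. We have
\[ \theta_1\,(X_l\tau X_{l'}-X_{l'}\tau X_l)=X_l(\theta_0\tau-1)X_{l'}-X_{l'}(\theta_0\tau-1)X_l . \]
The right hand side has rank $O(\eps)$, and the kernel of $\theta_1$ has dimension $O(\eps)$. So all commutators have rank $O(\eps)$.

Let $\bar E$ be the quotient of $E$ by the smallest subspace that contains the images of the commutators and is stable under all $X_l$. This subspace is graded. It has dimension $O(\eps)$, because the number of degrees is bounded in terms of $\mu$. Thus $\bar E$ is a graded $S$--module, and
\[ \dim\bar E_{Jb}=m_Jh_0+O(\eps),\qquad\dim\bar E_{Jb+1}=m_Jh_\alpha+O(\eps). \]

By \eqref{gen}, all minimal generators of $\bar E$ have degrees divisible by $b$. There are at most $m_0h_0$ of them in degree $0$. In degree $jb$ with $1\le j\le J$ there are at most
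\[ m_{j-1}\dim(A_b/XA_{b-1})+O(\eps)\le m_{j-1}c+O(\eps), \]
by the choice of $\tau$ and by Lemma \ref{theta}. Now apply Lemma \ref{growth} with $u=Jb$. The generators of degree $0$ contribute nothing, since $\rho_J\le\mu$. Hence
\[ m_J(h_\alpha-\mu h_0)\le c\sum_{j=1}^Jm_{j-1}\big(s_{(J-j)b+1}-\mu s_{(J-j)b}\big)_++O(\eps). \]
Finally divide by $m_J$ and use $m_{j-1}/m_J=\lambda^{-(J-j)-1}$.
\end{proof}

\subsection{Proof of the main result}

a) Let $M$ be any $\Delta$--bounded module, and let $\eps=\eps(B(M))$. Put $M'=RM_0$. Let $M''$ be the quotient of $M'$ by the submodule generated by all $M'_j$ with $j\notin\Sigma$. Then $M''$ is a band module.

The module $M/M'$ has at most $\eps$ generators, and the $M'_j$ with $j\le\Delta$ and $j\notin\Sigma$ have total dimension at most $\eps$. So each of the two steps loses only $O(\eps)$ dimensions in degrees up to $\Delta$. By (K4), the tables $B(M)$ and $B(M'')$ differ by $O(\eps)$ in every entry. In particular $\eps(B(M''))=O(\eps)$. Applying Proposition \ref{glue} to $M''$, we find a constant $C_\mu$, independent of $M$, such that $B(M)$ satisfies
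\[ h_\alpha-\mu h_0\le\kappa(\mu)\,c+C_\mu\,\eps . \]
Both sides are continuous and positively homogeneous functions of the table. Sums of Betti tables are Betti tables, so the inequality holds for all nonnegative rational combinations of Betti tables, and then on $\overline{\CC}_\Delta$. Setting $\eps=0$ gives $(\star)$.

b) Choose $e\ge1$ with $\rho_e\le\mu<\rho_{e-1}$. Then
\[ \kappa(\mu)=\sum_{j=0}^{e-1}\lambda^{-j-1}(s_{jb+1}-\mu s_{jb}), \]
so the module of Proposition \ref{sharp} attains equality.

c) Let $\mathcal K$ be any of the four cones. By a) and b),
\[ \sup\{h_\alpha(B)-\mu h_0(B): B\in\mathcal K,\ \eps(B)=0,\ c(B)=1\}=\kappa(\mu) \]
for $1<\mu<p$. If $\mathcal K$ were semialgebraic, then the left hand side would be a semialgebraic function of $\mu$, by the Tarski--Seidenberg theorem. Such a function is differentiable outside a finite set, see \cite[Ch.~2]{bcr}. But $\kappa$ is not differentiable at any of the points $\rho_1,\rho_2,\dots$. \qed

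\subsection{Remarks}

i) Under (H), the closed pointed cone $\overline{\CC}_\Delta$ has infinitely many extremal rays for all large $\Delta$. So no finite list of modules can take over the role that pure resolutions play in bounded degrees. Also, the semigroup of Betti tables of $\Delta$--bounded modules is not finitely generated, in contrast to \cite[Thm.~1.3]{er}. For the degrees $2,2,3$ all this happens for $\Delta\ge15$, and the modules of Proposition \ref{sharp} can be taken to be those of Example \ref{ex}.

\medskip

ii) Adjoin to $R$ a variable $Z$ whose degree is a multiple of all the $d_i$. If an $R[Z]$--module has positive depth, then, after a finite field extension, a general form of degree $\deg Z$ is regular on it and can be taken as a variable. Restriction of scalars along a finite field extension only multiplies the Betti table by a constant. Hence the cone of $R$ is the face of the cone of $R[Z]$ on which all $B_{n+1,j}$ vanish. For example, $\CC_\Delta$ is not semialgebraic for the degrees $2,2,3,6$ and $\Delta\ge15$, although (H) fails there.

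\medskip

iii) Formula \eqref{HM} also holds for the standard bigrading, with $x$ and $y$ as independent variables. In that setting no positive multiple of $H_M$ has a nonnegative decomposition with denominators $(1-x)^2$, $(1-x)(1-y)$ and $(1-y)^2$. Indeed, setting $x=y$ shows that the numerators would be forms of degree $2$. The double poles at $x=1$ and at $y=1$ then determine them, and the middle one has a negative coefficient. So the equality of the two notions of depth in depth one, which underlies \cite{mu} and \cite{kmu}, does not extend to depth two for two groups of variables.

\medskip

iv) Our methods leave some cases open. They do not decide whether $\CC_\Delta$ is polyhedral for the degrees $1,1,2$, or for pairwise coprime degrees such as $2,3,5$. Theorem \ref{hd} does not cover the case $p,q\ge2$ with $\min(\alpha,\beta)=2\gcd(\alpha,\beta)$.

\end{document}
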